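\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Parabolic Relaxation without Compensated Compactness]
{A Direct Proof of the Parabolic Limit\\ for Multi-D Semilinear
Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Donatelli and Marcati on the
relaxation, as $\eps\downarrow0$, of the pseudodifferential hyperbolic system
$$W_t+\frac1\eps A(x,D)W=\frac1{\eps^2}B(x,W)+\frac1\eps D(W)+E(W)$$
to a parabolic system. The proof has two steps:
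\begin{itemize}
\item[(i)] We average the symmetrizer over finitely many translations in
frequency. The averaged operator is positive and dissipative with no
remainder, and the energy estimate follows.
\item[(ii)] We apply an operator of order $-1$ to the equation for the
relaxing variables and integrate by parts once in time. This gives the strong
convergence of the conserved variables.
\end{itemize}
No compensated compactness, classical or microlocal, is used. Strong
compactness comes from Rellich's theorem alone.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the semilinear hyperbolic system
\begin{equation}\label{full}
W_t+\frac1\eps A(x,D)W=\frac1{\eps^2}B(x,W)+\frac1\eps D(W)+E(W),
\end{equation}
where $W(x,t)\in\R^N$, $x\in\R^d$, $t\ge0$, the parameter $\eps>0$ is small
and $A(x,D)$ is pseudodifferential of order one. Donatelli and Marcati
\cite{DM} found structure conditions under which the solutions of \eqref{full}
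with $L^2$ data converge to weak solutions of a parabolic system. Our purpose
is to give a simpler proof of their theorem.

Limits of this kind come from kinetic theory. In Carleman's model the density
$\varrho$ and the flux $j$ satisfy
$$\varrho_t+j_x=0,\qquad \eps^2j_t+\varrho_x=-2\varrho j,$$
and the convergence to $\varrho_t=\frac12(\log\varrho)_{xx}$ goes back to
Kurtz \cite{Ku} and McKean \cite{McK}. For weak solutions the usual tool is
the compensated compactness of Murat and Tartar \cite{Mu}, \cite{Ta79}; see
Marcati and Milani \cite{MM}, Lions and Toscani \cite{LT}, Marcati and Rubino
\cite{MR} and, more recently, Choi and Lee \cite{CL}. For smooth solutions
there are the asymptotic expansions of Lattanzio and Yong \cite{LY} and of
Peng and Wasiolek \cite{PW}. For small data in critical Besov spaces we refer
to Danchin \cite{Da} and to Crin-Barat and Shou \cite{CS}. The theorem of
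\cite{DM} allows large $L^2$ data and variable coefficients together. Its proof
rests on the extension of compensated compactness obtained by Tartar
\cite{Ta90} and G\'erard \cite{Ge} from microlocal defect measures, and we
know of no other proof in this generality.

We replace that theory by one identity. Let $u$ be the conserved variable and
$v$ the flux. The equation for $v$ has the form
$$\eps^2v_t+M^{21}u+\eps M^{22}v=g,$$
where $M^{21}$ has an injective principal symbol and $v,g$ are bounded in
$L^2$. Inverting $M^{21}$ locally, we write $u$ as the sum of terms which are
compact in $x$, a term of size $\eps$, and $-\eps^2Kv_t$, where $K$ has order
$-1$. We multiply by the difference between $u$ and its weak limit and move the
time derivative onto this difference. That costs one space derivative, which
$K$ restores.

The energy estimate needs a separate idea. A pseudodifferential symmetrizer
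gives dissipation only up to a remainder in $H^{-1}$, and the remainder is
multiplied by the same large factor as the dissipation. In \cite{DM} it is
treated through an additional $H^{-1}$ estimate (see Remark \ref{r:low}). We
remove it by conjugating the symmetrizer with plane waves and taking the mean.
This works because plane waves commute with the coefficients of the source
term, however rough these are.

Both steps have predecessors. The product $(Kv,u)$ is a cross term of the kind
used for decay estimates by Shizuta and Kawashima \cite{SK} and, with an
operator very close to $K$, by Dolbeault, Mouhot and Schmeiser \cite{DMS}.
Gaining a derivative and then integrating by parts is also the mechanism of
the div-curl lemma \cite{Mu}, \cite{Ta79} and of the test function
$\nabla\Delta^{-1}\varrho$ of Lions \cite{Li}. Averaging a symbol to gain
positivity recalls the Friedrichs symmetrization \cite{Tay}, although we have
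not met the particular average used here.

The paper is arranged as follows. Section 2 lists the notation and the
standard facts that we use. Section 3 contains the hypotheses and their
relation to those of \cite{DM}. In Section 4 we prove the a priori estimates
and the convergence, that is, Theorems 4.2, 4.4, 4.5 and Corollary 4.6 of
\cite{DM}, and we check that the limit is parabolic. All references to
\cite{DM} are to its arXiv version, and none of its results is used.

\section{Preliminary notions}
We use the following notation.
\begin{itemize}
\item[\bf(a)] $H^s=H^s(\R^d)$ is the Sobolev space of functions with values in
complex vectors, with norm $\|\cdot\|_s$. We write $\|\cdot\|$ for the norm of
$L^2=H^0$. The symbol $(\cdot,\cdot)$ stands for the scalar product of $L^2$,
for its extension to $H^s\times H^{-s}$, and for the Hermitian product of
vectors.
\item[\bf(b)] $L^2_T=L^2(\R^d\times(0,T))=L^2(0,T;L^2)$.
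\item[\bf(c)] $S^r_{1,0}$ is the class of matrix symbols with
$|\partial_x^\beta\partial_\xi^\alpha p|\le
C_{\alpha\beta}\langle\xi\rangle^{r-|\alpha|}$, where
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For such a symbol we say that
$p(x,D)z=\int e^{ix\cdot\xi}p(x,\xi)\hat z(\xi)\,d\xi$ is an \emph{operator
of order $r$}.
\item[\bf(d)] $F_\nu$ is the derivative of $F(Z^I,Z^{II})$ with respect to
$Z^{II}$.
\item[\bf(e)] Constants $C$, $C_T$ may change from line to line and never
depend on $\eps$.
\end{itemize}

From the pseudodifferential calculus we need only the basic rules.

\begin{theorem}[{\cite[Theorems 18.1.7, 18.1.8, 18.1.13]{Ho}}]\label{calc}
Let $p\in S^r_{1,0}$ and $p'\in S^{r'}_{1,0}$. Then $p(x,D)$ is bounded from
$H^s$ to $H^{s-r}$ for every $s$, the operator $p(x,D)^*-p^*(x,D)$ has order
$r-1$, and $p(x,D)p'(x,D)-(pp')(x,D)$ has order $r+r'-1$. All bounds are
uniform when $p,p'$ range in bounded sets of symbols.
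\end{theorem}

We record two consequences. The first is G\aa rding's inequality. If
$p\in S^0_{1,0}$ is Hermitian, $p\ge cI$ for $|\xi|>1$, and $c'<c$, then
\begin{equation}\label{garding}
\re(p(x,D)z,z)\ge c'\|z\|^2-C\|z\|\,\|z\|_{-1}.
\end{equation}
To see this, fix a smooth function $\psi(\xi)$ equal to $0$ for $|\xi|\le2$
and to $1$ for $|\xi|\ge3$, and put $b=\psi\,(p-c'I)^{1/2}$. Then
$p(x,D)-c'I-b(x,D)^*b(x,D)$ has order $-1$.

The second concerns the mollifiers $J_\delta=e^{\delta\Delta}$,
$0<\delta\le1$. Their symbols are scalar and bounded in $S^0_{1,0}$. Hence, if
$M$ has order one, the commutator $[J_\delta,M]$ is bounded on $L^2$ uniformly
in $\delta$.

Finally we recall Rellich's theorem: a bounded subset of $H^1$ whose elements
are supported in a fixed compact set is relatively compact in $L^2$.

\section{Multidimensional framework}

\subsection{Decoupled system}
Suppose that the values of $B$ span a space of dimension $N-k$, with $0<k<N$.
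After a constant linear change of unknowns, \eqref{full} becomes a system for
$Z=(Z^I,Z^{II})\in\R^k\times\R^{N-k}$,
\begin{equation}\label{Z}
Z_t+\frac1\eps MZ=\frac1{\eps^2}\begin{pmatrix}0\\Q(x,Z)\end{pmatrix}
+\frac1\eps D(Z)+E(Z),\qquad
M=\begin{pmatrix}M^{11}&M^{12}\\M^{21}&M^{22}\end{pmatrix}.
\end{equation}
Here $D=(D^I,D^{II})$ and $E=(E^I,E^{II})$ now denote the transformed terms.

\subsection{Structural conditions}
We keep the labels of \cite{DM}; condition (A.4) of that paper is included in
(S.2).
\begin{itemize}
\item[\bf(S.1)] $M^{11}=0$.
\item[\bf(S.2)] There is an operator $R=\diag(R_{11},R_{22})$ of order $0$,
with Hermitian symbol, such that $RM+(RM)^*$ has order $0$. For $|\xi|>1$ one
has $R_{11}(x,\xi)\ge\rho_1I$ and $R_{22}(x,\xi)\ge\rho I$, with constants
$\rho_1,\rho>0$.
\item[\bf(B.1)] $M$ has order one. For $|\xi|\ge1$ its symbol is the sum of an
element of $S^0_{1,0}$ and of a principal symbol $m=(m^{ij})$, smooth and
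homogeneous of degree one in $\xi\neq0$.
\item[\bf(B.2)] The matrix $m^{21}(x,\xi)$ is injective for all $x$ and all
$\xi\ne0$.
\item[\bf(B.3)] $D^I$ is of class $C^1$, $D^I(Z^I,0)=0$ and $D^I_\nu$ is
bounded. The functions $D^{II}$ and $E$ are Lipschitz and vanish at $Z=0$.
\end{itemize}
Condition (B.2) follows from the condition $\det[(m^{21})^Tm^{21}]\ne0$ of
\cite{DM}, and it need not be uniform in $x$. The proofs in \cite{DM} are
written for $E=0$. We keep $E$, since it requires no extra work.

\subsection{Dissipativity condition}
Let $\Theta=R_{22}^{1/2}(x,D)$. This may be the operator of order $0$ with
symbol $R_{22}(x,\xi)^{1/2}$ or, if $R_{22}$ is a nonnegative operator, its
square root. We use only that $\Theta$ is bounded on $L^2$ and that
$\Theta^*\Theta-R_{22}$ has order $-1$.
\begin{itemize}
\item[\bf(D)] $Q(x,Z^I,0)=0$ and $Q=Q_0+Q_1$, where $Q_0,Q_1$ are of class
$C^1$ and $Q_{0\nu},Q_{1\nu}$ are bounded. There are constants $\lambda_0>0$
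and $\lambda_1<\rho\lambda_0$ such that, for every real $Z\in L^2$, the
operators of multiplication by $q_i(x)=Q_{i\nu}(x,Z(x))$ satisfy
\begin{itemize}
\item[\bf(d1)] $\frac12(q_0+q_0^T)\le-\lambda_0I$ and $[q_0,\Theta]=0$;
\item[\bf(d2)] $\|R_{22}\,q_1\|_{\mathcal L(L^2)}\le\lambda_1$.
\end{itemize}
\end{itemize}
For the estimates and the convergence, (d1) and (d2) are needed only at the
functions $(Z^I,\theta Z^{II})(\cdot,t)$, $0\le\theta\le1$, where $Z$ is one
of the solutions considered. They are applied along the solutions in \cite{DM}
as well.

\begin{remark}
In \cite{DM} the condition on the constants is $\lambda_1\le\lambda_0/2$, and
the proof uses it together with the tacit normalization $R_{22}\ge I$. This is
contained in (D), with $\rho=1$. Some normalization is necessary, because
multiplying $R$ by a small constant makes $\lambda_1$ as small as we wish. For
example, the system
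$$u_t+v_x=0,\qquad\eps^2v_t+u_x=v$$
for $Z=(u,\eps v)$ has $\lambda_0=1$ and $\lambda_1=1/2$ if we take $R=I/4$,
$Q_0=-Z^{II}$, $Q_1=2Z^{II}$. Yet its Fourier modes grow like $e^{\mu t}$ with
$\eps^2\mu^2-\mu+\xi^2=0$, and for $|\xi|\le1/(2\eps)$ one root is at least
$1/(2\eps^2)$.
\end{remark}

\subsection{Formal analysis of the singular limit}
Let $0<\eps\le1$ and put $Z=(u,\eps v)$; in \cite{DM} the functions $u,v$ are
called $U^I,U^{II}$. Then \eqref{Z} reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&u_t+M^{12}v=f,\\
&\eps^2v_t+M^{21}u+\eps M^{22}v=g.
\end{aligned}\right.
\end{equation}
Since $D^I$ and $Q$ vanish for $Z^{II}=0$, the right hand sides are
\begin{equation}\label{fg}
f=\bar d\,v+E^I(Z),\qquad g=\bar q\,v+D^{II}(Z)+\eps E^{II}(Z),
\end{equation}
with the uniformly bounded matrices
$$\bar d=\int_0^1D^I_\nu(u,\theta\eps v)\,d\theta,\qquad
\bar q=\int_0^1Q_\nu(x,u,\theta\eps v)\,d\theta.$$
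Setting $\eps=0$ we find the expected limit
\begin{equation}\label{lim}
\left\{\begin{aligned}
&u^0_t+M^{12}v^0=D^I_\nu(u^0,0)v^0+E^I(u^0,0),\\
&M^{21}u^0=Q_\nu(x,u^0,0)v^0+D^{II}(u^0,0).
\end{aligned}\right.
\end{equation}

\section{A priori estimates and convergence analysis}
Throughout this section we assume (S.1), (S.2), (B.1)--(B.3) and (D). As in
\cite{DM}, the solutions are taken as given. By a solution we mean a pair
$(u,v)=(u^\eps,v^\eps)$ which belongs to $L^2_T$ for every $T$ and satisfies
\eqref{sys} in the sense of distributions. The equations show that
$u,v\in H^1(0,T;H^{-1})$, so that $u(t),v(t)\in H^{-1}$ are defined for every
$t\ge0$. On the data we assume only
\begin{equation}\label{data}
\sup_\eps\big(\|u^\eps(0)\|+\eps\|v^\eps(0)\|\big)<\infty,
\end{equation}
which holds in particular for fixed data in $L^2$.

\subsection{A priori estimates}
We begin by removing the remainders from the symmetrizer.

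\begin{proposition}\label{p:sym}
There are $\kappa>0$ and a self-adjoint operator
$\Sigma=\diag(\Sigma_1,\Sigma_2)$ such that $\Sigma-R$ has order $-1$ and
\begin{equation}\label{exact}
(\Sigma z,z)\ge\kappa\|z\|^2,\qquad
\re(\Sigma_2\,qy,y)\le-\kappa\|y\|^2
\end{equation}
for all $z,y\in L^2$ and all $q=q_0+q_1$ as in {\rm(D)}. In particular
$\Sigma M+M^*\Sigma$ is bounded on $L^2$.
\end{proposition}

\begin{proof}
Let $P=\frac12(R+R^*)=\diag(P_1,P_2)$, so that $P-R$ has order $-1$. If $A$
has order $-1$, then
$|(Aq_iy,y)|=|(q_iy,A^*y)|\le C\|y\|\,\|y\|_{-1}$. Hence
\begin{align*}
\re(P_2qy,y)&\le\re(\Theta q_0y,\Theta y)+\re(R_{22}q_1y,y)
+C\|y\|\,\|y\|_{-1}\\
&\le-\lambda_0\|\Theta y\|^2+\lambda_1\|y\|^2+C\|y\|\,\|y\|_{-1},
\end{align*}
by (d1) and (d2). Choose $\rho'<\rho$ with $\lambda_1<\rho'\lambda_0$. By
\eqref{garding},
$\|\Theta y\|^2\ge\rho'\|y\|^2-C\|y\|\,\|y\|_{-1}$. (This is the only use of
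$\rho$, so the bound $R_{22}\ge\rho I$ may equally be imposed on the
operator.) Applying \eqref{garding} also to $R$, we find $\kappa,C_1>0$,
independent of $q$, such that
\begin{equation}\label{approx}
\begin{aligned}
(Pz,z)&\ge2\kappa\|z\|^2-C_1\|z\|\,\|z\|_{-1},\\
\re(P_2qy,y)&\le-2\kappa\|y\|^2+C_1\|y\|\,\|y\|_{-1}.
\end{aligned}
\end{equation}
Now set
$$\Sigma=\frac1n\sum_{j=1}^ne^{-ijx_1}\,P\,e^{ijx_1}.$$
This operator is self-adjoint and block diagonal. Its $j$-th term has the
symbol $P(x,\xi+je_1)$, which differs from $P(x,\xi)$ by
$\int_0^j\partial_{\xi_1}P(x,\xi+se_1)\,ds\in S^{-1}_{1,0}$. Thus $\Sigma-R$
has order $-1$, and $\Sigma M+M^*\Sigma$ is bounded by (S.2).

For every $\xi$ we have
$\sum_{j\in\mathbb Z}\langle\xi+je_1\rangle^{-2}\le1+\pi<5$. By Plancherel's
theorem $\sum_j\|e^{ijx_1}z\|_{-1}^2\le5\|z\|^2$, and therefore
$$\frac1n\sum_{j=1}^n\|e^{ijx_1}z\|_{-1}\le\sqrt{5/n}\,\|z\|.$$
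Multiplication by $e^{ijx_1}$ preserves the $L^2$ norm and commutes with $q$.
We apply \eqref{approx} to $e^{ijx_1}z$ and $e^{ijx_1}y$ and take the mean
over $j$. If $n$ is fixed so that $C_1\sqrt{5/n}\le\kappa$, the result is
\eqref{exact}.
\end{proof}

\begin{theorem}\label{t:energy}
For every $T>0$ and $0<\eps\le1$, a solution of \eqref{sys} satisfies
\begin{equation}\label{energy}
\sup_{0\le t\le T}\big(\|u(t)\|^2+\|\eps v(t)\|^2\big)+\int_0^T\|v\|^2dt
\le C_T\big(\|u(0)\|^2+\|\eps v(0)\|^2\big).
\end{equation}
Consequently, under \eqref{data},
\begin{itemize}
\item[\bf(i)] $u,v,f,g$ are bounded in $L^2_T$ and $u_t$ is bounded in
$L^2(0,T;H^{-1})$;
\item[\bf(ii)] $\eps v=O(\eps)$ in $L^2_T$ and $\eps^2v_t=O(\eps^2)$ in
$H^{-1}(\R^d\times(0,T))$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $Z$ is only in $L^2$, we work with
$\Sigma^\delta=J_\delta\Sigma J_\delta$ and
$G_\delta=\Sigma^\delta M+M^*\Sigma^\delta$. From
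$Z_t+\eps^{-1}MZ=(f,\eps^{-1}g)$ we obtain, for almost every $t$,
\begin{equation}\label{id}
\frac d{dt}(\Sigma J_\delta Z,J_\delta Z)=-\frac1\eps(G_\delta Z,Z)
+2\re(\Sigma_1^\delta f,u)+2\re(\Sigma_2^\delta g,v).
\end{equation}
Because
$\Sigma^\delta M=J_\delta\Sigma MJ_\delta+J_\delta\Sigma[J_\delta,M]$, the
operators $G_\delta$ are bounded on $L^2$ uniformly in $\delta$. Their upper
left block is zero, since $M^{11}=0$ and $\Sigma^\delta$ is block diagonal. So
every term of $(G_\delta Z,Z)$ contains the factor $\eps v$, and
$$\eps^{-1}|(G_\delta Z,Z)|\le C\|Z\|\,\|v\|.$$
We insert this bound in \eqref{id}, integrate in time, use
$\Sigma\ge\kappa I$ and let $\delta\downarrow0$. This shows that
$Z(t)\in L^2$ for every $t$, and that
$$\kappa\|Z(t)\|^2\le C\|Z(0)\|^2+\int_0^t\Big(C\|Z\|\,\|v\|
+2\re(\Sigma_1f,u)+2\re(\Sigma_2g,v)\Big)ds.$$
By \eqref{fg}, $\|f\|\le C(\|v\|+\|Z\|)$ and $\|g-\bar qv\|\le C\|Z\|$.
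Integrating the second inequality of \eqref{exact} in $\theta$ gives
$\re(\Sigma_2\bar qv,v)\le-\kappa\|v\|^2$. Hence
$$\kappa\|Z(t)\|^2+2\kappa\int_0^t\|v\|^2ds\le C\|Z(0)\|^2
+C\int_0^t\big(\|Z\|\,\|v\|+\|Z\|^2\big)ds.$$
Young's inequality and Gronwall's lemma yield \eqref{energy}. Statement (i)
follows from \eqref{fg} and the first equation of \eqref{sys}, and (ii)
follows from the bound on $v$ in $L^2_T$.
\end{proof}

\begin{remark}\label{r:low}
In \cite{DM} the symmetrizer is made positive by adding a smoothing operator,
and the resulting error is handled by the inequality
$\|v(t)\|_{-1}^2\le C\|Z(t)\|$. That inequality cannot hold at all times
uniformly in $\eps$, as one sees at $t=0$ with $u(0)=0$ and a fixed
$v(0)\ne0$. Proposition \ref{p:sym} makes any such estimate unnecessary.
\end{remark}

\subsection{Strong convergence analysis}
We come to the main result.

\begin{theorem}\label{t:main}
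Let $(u^\eps,v^\eps)$ be solutions of \eqref{sys} satisfying \eqref{data}.
Every sequence $\eps\downarrow0$ has a subsequence for which there are
$u^0,v^0$ such that, for all $T>0$, one has $u^0\in L^\infty(0,T;L^2)$,
$v^0\in L^2_T$ and
\begin{align}
v^\eps&\rightharpoonup v^0&&\text{weakly in }L^2_T,\label{c1}\\
\eps v^\eps&\to0&&\text{strongly in }L^2_T,\label{c2}\\
\eps^2v^\eps_t&\to0&&\text{strongly in }H^{-1}(\R^d\times(0,T)),\label{c3}\\
u^\eps&\to u^0&&\text{strongly in }L^2_{loc}(\R^d\times[0,\infty)).\label{c4}
\end{align}
Moreover $u^\eps(t)\rightharpoonup u^0(t)$ weakly in $L^2$ for every $t\ge0$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:energy} and a diagonal argument we may assume that, for all
$T$, \eqref{c1}--\eqref{c3} hold and $u^\eps\rightharpoonup u^0$ weakly in the
Hilbert space $H^1(0,T;H^{-1})$. Evaluation at time $t$ is a bounded linear
map from this space to $H^{-1}$. Hence $u^\eps(t)\rightharpoonup u^0(t)$ in
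$H^{-1}$, and by \eqref{energy} also in $L^2$. We fix $T$, drop the index
$\eps$ and put $w=u-u^0$. Then
\begin{equation}\label{w}
w(t)\rightharpoonup0\ \text{ in $L^2$ for every $t$},\qquad
\sup_{[0,T]}\|w\|+\int_0^T\|w_t\|_{-1}^2\,dt\le C_T.
\end{equation}

Let $0\le\chi\in C_0^\infty(\R^d)$, let $\psi$ be the cut-off of Section 2,
and let $K$ be the operator with symbol
$$\chi(x)\psi(\xi)\big[(m^{21})^*m^{21}\big]^{-1}(m^{21})^*.$$
By (B.2) this symbol is smooth. It has compact support in $x$ and is
homogeneous of degree $-1$ for $|\xi|\ge3$. So $K$ has order $-1$, and by
Theorem \ref{calc} so does $L=KM^{21}-\chi I$. Both map $L^2$ boundedly into
the functions of $H^1$ supported in $\supp\chi$. By Rellich's theorem $K$ and
$L$ are compact on $L^2$, and so are their adjoints. From \eqref{w} and
dominated convergence in $t$ we get
\begin{equation}\label{cpt}
K^*w\to0,\qquad L^*w\to0\qquad\text{strongly in }L^2_T.
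\end{equation}

We apply $K$ to the second equation of \eqref{sys}:
$$\chi u=Kg-Lu-\eps KM^{22}v-\eps^2Kv_t.$$
Each term belongs to $L^2_T$. We subtract $\chi u^0$ and take the scalar
product with $w$:
\begin{equation}\label{key}
\begin{split}
\int_0^T(\chi w,w)\,dt={}&\int_0^T\big[(g,K^*w)-(u,L^*w)-(\chi u^0,w)\big]dt\\
&-\eps\int_0^T(KM^{22}v,w)\,dt-\eps^2\int_0^T(Kv_t,w)\,dt.
\end{split}
\end{equation}
The first integral on the right tends to zero by \eqref{w} and \eqref{cpt},
since $g$ and $u$ are bounded in $L^2_T$. The second term is $O(\eps)$, since
$KM^{22}$ has order $0$. In the last term we integrate by parts:
$$\eps^2\int_0^T(Kv_t,w)\,dt=\eps\Big[(K(\eps v),w)\Big]_0^T
-\eps^2\int_0^T(Kv,w_t)\,dt.$$
To justify this, replace $w$ by $J_\delta w$, so that both $Kv$ and
$J_\delta w$ lie in $H^1(0,T;L^2)$, and let $\delta\downarrow0$, using
$Kv\in L^2(0,T;H^1)$. By \eqref{energy} and \eqref{w} the boundary term is
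$O(\eps)$. The remaining term is $O(\eps^2)$, because
$|(Kv,w_t)|\le C\|v\|\,\|w_t\|_{-1}$.

Thus the left hand side of \eqref{key} tends to zero. Since $\chi$ and $T$ are
arbitrary, this is \eqref{c4}.
\end{proof}

\begin{corollary}\label{c:lim}
The pair $(u^0,v^0)$ solves \eqref{lim} in the sense of distributions, and
$u^0(0)$ is the weak limit of $u^\eps(0)$.
\end{corollary}

\begin{proof}
By \eqref{c2} and \eqref{c4}, along a further subsequence
$Z^\eps\to(u^0,0)$ almost everywhere. Then $\bar q\to Q_\nu(x,u^0,0)$ almost
everywhere and boundedly. For $\phi\in L^2_T$, dominated convergence gives
$\bar q^{\,T}\phi\to Q_\nu(x,u^0,0)^T\phi$ in $L^2_T$. Together with
\eqref{c1} this shows that
$\bar qv^\eps\rightharpoonup Q_\nu(x,u^0,0)v^0$. In the same way
$\bar dv^\eps\rightharpoonup D^I_\nu(u^0,0)v^0$. The other terms of \eqref{fg}
converge in $L^2_{loc}$, because $D^{II}$ and $E$ are Lipschitz. The operators
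$M^{ij}$ are bounded, hence weakly continuous, from $L^2_T$ to
$L^2(0,T;H^{-1})$. With \eqref{c2} and \eqref{c3} we can therefore pass to the
limit in \eqref{sys}. The statement on $u^0(0)$ is part of Theorem
\ref{t:main}.
\end{proof}

\subsection{Parabolicity condition}
The proof of convergence is complete. It remains to identify the type of
\eqref{lim}, which is done in \cite{DM} for differential operators. The
algebraic computation that ends the next proof is theirs.

\begin{proposition}
The matrix $q=Q_\nu(x_0,U,0)$ has an inverse bounded uniformly in
$(x_0,U)\in\R^d\times\R^k$. For every compact set $X\subset\R^d$ there is
$c>0$ such that, for $x_0\in X$, $U\in\R^k$ and $\xi\ne0$, the eigenvalues of
$$\mathcal A=m^{12}(x_0,\xi)\,q^{-1}m^{21}(x_0,\xi)$$
have real part at least $c|\xi|^2$. If {\rm(B.2)} holds uniformly in $x$, then
$c$ does not depend on $X$.
\end{proposition}

\begin{proof}
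By homogeneity we may assume $|\xi|=1$. Choose $\varphi$ with $\|\varphi\|=1$
and $\hat\varphi\in C_0^\infty$, and put
$\varphi_s(x)=s^{d/4}e^{isx\cdot\xi}\varphi(s^{1/2}(x-x_0))$. For
$p\in S^r_{1,0}$ and a constant vector $\eta$,
\begin{equation}\label{packet}
\big\|\big(p(x,D)-p(x_0,s\xi)\big)\varphi_s\eta\big\|=O(s^{r-1/2})
\qquad\text{as }s\to\infty.
\end{equation}
Indeed, the left hand side is the $L^2$ norm in $y$ of
$$\int e^{iy\cdot\theta}\big[p(x_0+s^{-1/2}y,s\xi+s^{1/2}\theta)
-p(x_0,s\xi)\big]\eta\,\hat\varphi(\theta)\,d\theta.$$
On $\supp\hat\varphi$ the bracket and all its $\theta$-derivatives are
$O(s^{r-1/2}\langle y\rangle)$, and integration by parts in $\theta$ gives the
required decay in $y$.

Let $h=\diag(h_1,h_2)$ be a limit point of the symbol $\Sigma(x_0,s\xi)$ as
$s\to\infty$. In (D) take $Z\in C_0^\infty$ with $Z(x_0)=(U,0)$. We test
\eqref{exact} and the operator $s^{-1}(\Sigma M+M^*\Sigma)$ on the functions
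$\varphi_s\eta$. By \eqref{packet} we obtain in the limit
$$\kappa I\le h=h^*\le\|\Sigma\|I,\qquad
\re(h_2q\zeta,\zeta)\le-\kappa|\zeta|^2,\qquad hm+(hm)^*=0.$$
The first two relations give $|q^{-1}|\le\|\Sigma\|/\kappa$, and the third
gives $h_1m^{12}=-(m^{21})^*h_2$. For $\eta\in\mathbb C^k$ and
$\zeta=q^{-1}m^{21}\eta$ it follows that
$$\re(h_1\mathcal A\eta,\eta)=-\re(h_2\zeta,q\zeta)\ge\kappa|\zeta|^2
\ge\kappa\|Q_\nu\|_\infty^{-2}|m^{21}\eta|^2.$$
We conclude by taking for $\eta$ an eigenvector of $\mathcal A$ and using
(B.2).
\end{proof}

We may therefore eliminate $v^0$ from \eqref{lim}. The function $U=u^0$ is a
weak solution of
$$U_t+\big(M^{12}-D^I_\nu(U,0)\big)Q_\nu(x,U,0)^{-1}
\big(M^{21}U-D^{II}(U,0)\big)=E^I(U,0).$$
This second order system has principal symbol $\mathcal A$, so it is parabolic
in the sense of Petrowski.

\begin{thebibliography}{99}

\bibitem{CL} B. Choi and K.-A. Lee, \emph{Multi-D fast diffusion equation via
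diffusive scaling of generalized Carleman kinetic equation},
arXiv:1510.08997.

\bibitem{CS} T. Crin-Barat and L.-Y. Shou, \emph{Diffusive relaxation limit of
the multi-dimensional hyperbolic Jin--Xin system}, arXiv:2211.10663.

\bibitem{Da} R. Danchin, \emph{Partially dissipative systems in the critical
regularity setting, and strong relaxation limit}, EMS Surv. Math. Sci.
\textbf{9} (2022), 135--192.

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, \emph{Hypocoercivity
for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc.
\textbf{367} (2015), 3807--3828; arXiv:1005.1495.

\bibitem{DM} D. Donatelli and P. Marcati, \emph{Convergence of singular limits
for multi-D semilinear hyperbolic systems to parabolic systems}, Trans. Amer.
Math. Soc. \textbf{356} (2004), 2093--2121; arXiv:math/0207173.

\bibitem{Ge} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial
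Differential Equations \textbf{16} (1991), 1761--1794.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential
operators III}, Springer, Berlin, 1985.

\bibitem{Ku} T. G. Kurtz, \emph{Convergence of sequences of semigroups of
nonlinear operators with an application to gas kinetics}, Trans. Amer. Math.
Soc. \textbf{186} (1973), 259--272.

\bibitem{LY} C. Lattanzio and W.-A. Yong, \emph{Hyperbolic-parabolic singular
limits for first-order nonlinear systems}, Comm. Partial Differential
Equations \textbf{26} (2001), 939--964.

\bibitem{Li} P.-L. Lions, \emph{Mathematical topics in fluid mechanics,
Vol.~2: Compressible models}, Oxford University Press, 1998.

\bibitem{LT} P.-L. Lions and G. Toscani, \emph{Diffusive limit for finite
velocity Boltzmann kinetic models}, Rev. Mat. Iberoamericana \textbf{13}
(1997), 473--513.

\bibitem{MM} P. Marcati and A. Milani, \emph{The one-dimensional Darcy's law
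as the limit of a compressible Euler flow}, J. Differential Equations
\textbf{84} (1990), 129--147.

\bibitem{MR} P. Marcati and B. Rubino, \emph{Hyperbolic to parabolic
relaxation theory for quasilinear first order systems}, J. Differential
Equations \textbf{162} (2000), 359--399.

\bibitem{McK} H. P. McKean, \emph{The central limit theorem for Carleman's
equation}, Israel J. Math. \textbf{21} (1975), 54--92.

\bibitem{Mu} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm.
Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 489--507.

\bibitem{PW} Y.-J. Peng and V. Wasiolek, \emph{Parabolic limit with
differential constraints of first-order quasilinear hyperbolic systems}, Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1103--1130.

\bibitem{SK} Y. Shizuta and S. Kawashima, \emph{Systems of equations of
hyperbolic-parabolic type with applications to the discrete Boltzmann
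equation}, Hokkaido Math. J. \textbf{14} (1985), 249--275.

\bibitem{Ta79} L. Tartar, \emph{Compensated compactness and applications to
partial differential equations}, Nonlinear analysis and mechanics: Heriot-Watt
Symposium, Vol.~IV, Pitman, 1979, pp.~136--212.

\bibitem{Ta90} L. Tartar, \emph{$H$-measures, a new approach for studying
homogenisation, oscillations and concentration effects in partial differential
equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 193--230.

\bibitem{Tay} M. E. Taylor, \emph{Pseudodifferential operators}, Princeton
University Press, 1981.

\end{thebibliography}
\end{document}
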